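\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Otwo}{\mathcal{O}_2}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cone}{Cone}

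\begin{document}

\title{Every Separable $C^*$-Algebra Embeds in\\ a Reduced Crossed Product of $\Otwo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An outer action of a countable group $G$ on the Cuntz algebra $\Otwo$ gives a $C^*$-inclusion $\Otwo \subseteq \Otwo \rtimes_r G$ which is regular and hereditarily essential, and has a unique pseudo-expectation. If $G$ is exact, Kirchberg's embedding theorem identifies the subalgebras of $\Otwo \rtimes_r G$ as the separable exact $C^*$-algebras. We prove an embedding theorem with no exactness hypothesis: there is a single finitely presented group $G$ such that every unital separable $C^*$-algebra is the range of a conditional expectation on $\Otwo \rtimes_{\alpha,r} G$, for some outer action $\alpha$. A type I algebra can be used in place of $\Otwo$. For an arbitrary non-exact group, we embed the cone over every separable $C^*$-algebra in such a crossed product. Consequently, the equivariant $\Otwo$-embedding theorem holds for a group if and only if the group is exact. On the other hand, we exhibit a non-exact group all of whose reduced crossed products with separable exact coefficients embed in an ultrapower of $\Otwo$. By the recent negative solution of Kirchberg's embedding problem, the cone therefore cannot be omitted in general.
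\end{abstract}
\maketitle

\section{Introduction}

\subsection{Large Subalgebras}

A $C^*$-inclusion $\A \subseteq \B$ is \emph{hereditarily essential} if $\A$ meets every non-zero ideal of every intermediate $C^*$-algebra. Pitts and Zarikian showed that this happens exactly when every \emph{pseudo-expectation} is faithful \cite{PZ}. A pseudo-expectation is a contractive completely positive (c.c.p.) extension $\B \to I(\A)$ of the inclusion of $\A$ in its injective envelope. Unital hereditarily essential inclusions with $\A$ simple are R{\o}rdam's \emph{$C^*$-irreducible} inclusions \cite{Ror23}.

These conditions are meant to say that $\A$ is large in $\B$. They behave best when the inclusion is also \emph{regular}, that is, when the normalizers of $\A$ span a dense subspace of $\B$. For instance, Zarikian proved that a hereditarily essential inclusion of the form $\A \subseteq \A \rtimes_r G$ has a unique pseudo-expectation, and that uniqueness can fail without regularity \cite{Zar24}. See \cite{KM22,KM26} for the general theory.

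The model example comes from an outer action of a countable group $G$ on the Cuntz algebra $\Otwo$. The inclusion
\begin{equation} \label{model}
    \Otwo \subseteq \Otwo \rtimes_{\alpha,r} G
\end{equation}
is regular and $C^*$-irreducible, and its only pseudo-expectation is the canonical conditional expectation \cite{Kis,Ror23,Zar19}.

\subsection{Exactness}

By Kirchberg's embedding theorem, the $C^*$-subalgebras of $\Otwo$ are the separable exact $C^*$-algebras \cite{KP}. If $G$ is an exact group, then the crossed product in (\ref{model}) is exact \cite[Theorem 10.2.9]{BO}, so it has no further subalgebras. In that case there is also an \emph{equivariant $\Otwo$-embedding theorem}: Suzuki \cite{Suz}, extending work of Szab\'{o} on amenable groups, found one action of $G$ on $\Otwo$ that contains all the others, up to cocycle perturbation.

Non-exact groups were constructed by Gromov \cite{Gro} and Osajda \cite{Osa}. Their reduced crossed products are known to be badly behaved in several respects. They provide counterexamples to the Baum--Connes conjecture with coefficients \cite{HLS}, and Roydor has shown that $C_r^*(G)$ does not locally embed in $C^*(\bbF_\infty)$ when $G$ is non-exact \cite{Roy}. These results do not say which $C^*$-algebras occur inside the crossed products.

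\subsection{The Main Question}

If the subalgebra in a regular hereditarily essential inclusion is both large and nuclear, one might expect it to restrict the local structure of the ambient algebra. This suggests:

\begin{question} \label{Q1}
Which separable $C^*$-algebras embed in the larger algebra of a regular hereditarily essential inclusion $\A \subseteq \B$ with $\A$ nuclear? Which of them embed in $\Otwo \rtimes_{\alpha,r} G$, for a given group $G$?
\end{question}

The closest earlier work that we know of concerns Roe-type algebras. Ozawa embedded $\prod_n M_n$ in the quasi-local algebra of an expander, and proved that it embeds in no uniform Roe algebra of a uniformly locally finite metric space \cite{Oza25}. Nishikawa embedded every separable $C^*$-algebra in the quasi-local algebra of the maximal uniformly locally finite coarse structure, and asked whether every separable $C^*$-algebra embeds in a groupoid $C^*$-algebra \cite{Nis}. Quasi-local algebras are in general strictly larger than uniform Roe algebras, so these embeddings do not land in crossed products.

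\subsection{Main Results}

The answer to the first part of Question \ref{Q1} is: all of them. Moreover, one group suffices (Theorem \ref{universal}).

\begin{theorem*}[main positive result]
There is a finitely presented group $G$ with the following property. For every unital separable $C^*$-algebra $\B$, there are an outer action $\alpha:G \curvearrowright \Otwo$ and a unital embedding $\B \subseteq \Otwo \rtimes_{\alpha,r} G$ which admits a conditional expectation onto $\B$. The algebra $\B$ is also the range of a conditional expectation on $\A \rtimes_r G$, for an action of $G$ on a separable type I $C^*$-algebra $\A$.
\end{theorem*}

For a general group there is a dichotomy (Theorem \ref{dichotomy}). We write $\Cone(\B) = C_0(0,1] \otimes \B$.

\begin{theorem*}[dichotomy]
If $G$ is any countable non-exact group and $\B$ is any separable $C^*$-algebra, then $\Cone(\B)$ embeds in $\Otwo \rtimes_{\alpha,r} G$ for some outer action $\alpha$. The equivariant $\Otwo$-embedding theorem holds for a countable group if and only if the group is exact.
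\end{theorem*}

Thus, once $G$ fails to be exact, every separable $C^*$-algebra is a subquotient of some $\Otwo \rtimes_{\alpha,r} G$, and every separable operator space is a subspace of one. On the other hand, non-exactness alone does not give the first theorem (Theorem \ref{counterexample}). Here $\omega$ is a free ultrafilter on $\bbN$.

\begin{theorem*}[main negative result]
There is a finitely generated non-exact group $G$ such that $\A \rtimes_r G$ embeds in the norm ultrapower $\Otwo^\omega$, for every action of $G$ on a separable exact $C^*$-algebra $\A$.
\end{theorem*}

According to the recent preprint \cite{OAI}, some separable $C^*$-algebra does not embed in $\Otwo^\omega$. None of the three theorems above depends on that preprint.

The idea behind the positive results is to attach unitary generators of $\B$ to the edges of a graph of large girth inside $G$. Because the graph is locally a tree, the coefficient algebra hardly notices these unitaries. The projection onto the constant functions recovers them, and it belongs to the crossed product when the graph is an expander. This is the ghost projection of \cite{HLS}. The difficulty is that long cycles do contribute to the coefficient algebra. We therefore use a connected tower of expanders, and move up the tower in step with a quasi-central approximate unit. Each cycle then meets only a finite-dimensional part of a representation of $\B$. A general non-exact group need not contain expanders, and in that case we use a random sampling argument instead.

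All groups below are countable and discrete, and $\otimes$ is the minimal tensor product. We say that $\B$ \emph{embeds with expectation} in $\C$ if there are a $*$-homomorphism $\B \to \C$ and a c.c.p. map $\C \to \B$ whose composition is $\id_\B$. Equivalently, $\B$ is isomorphic to the range of a conditional expectation on $\C$. This relation is transitive.

\section{Positive Results}

\subsection{Graded Algebras}

We will construct concrete graded operator algebras and then convert them to crossed products. The conversion is a form of the duality between Fell bundles and actions (cf.\ \cite{Qui}); we give a direct proof.

Let $G$ be a group and $\cH = \bigoplus_{z \in G} \cH_z$ be a Hilbert space, where some summands may be zero. Let $P_z$ be the projection onto $\cH_z$. An operator $b \in B(\cH)$ has \emph{degree} $g$ if $bP_z = P_{gz}b$ for all $z \in G$. We call a family $(\E_g)_{g \in G}$ of linear subspaces of $B(\cH)$ \emph{admissible} if:
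\begin{itemize}
\item $\E_g$ consists of operators of degree $g$, and contains all compact operators of degree $g$;
\item $\E_g\E_h \subseteq \E_{gh}$ and $\E_g^* = \E_{g^{-1}}$;
\item the commutator of any two elements of $\E_e$ is compact.
\end{itemize}
The closed span $\E$ of an admissible family is a $C^*$-algebra containing $K(\cH)$.

\begin{lemma} \label{graded}
Let $(\E_g)_{g \in G}$ be admissible and $\B \subseteq \E$ be a separable $C^*$-subalgebra. Then there are a separable type I $C^*$-algebra $\A$, an action $G \curvearrowright \A$, a $*$-homomorphism $\iota:\B \to \A \rtimes_r G$, and a c.c.p. map $\psi:\A \rtimes_r G \to \E$ such that $\psi(\iota(b)) = b$ for all $b \in \B$.
\end{lemma}

\begin{proof}
Choose subspaces $\E_g' \subseteq \E_g$ of countable dimension, closed under products and adjoints, whose closed span contains $\B$. The closure of $\E_e'$ is an extension of an abelian $C^*$-algebra by a $C^*$-algebra of compact operators, so it is type I.

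For $b \in \E_g'$ and $h \in G$, define $b^h \in \ell^\infty(G,B(\cH))$ by $b^h(z) = bP_{hz}$. If $c \in \E_{g'}'$, then
\[
    b^hc^k = \delta_{h,g'k}(bc)^k \quad\text{and}\quad (b^h)^* = (b^*)^{gh}.
\]
So the closed span $\A$ of these functions is a separable $C^*$-algebra. The translations $\alpha_s(a)(z) = a(s^{-1}z)$ send $b^h$ to $b^{hs^{-1}}$, and hence act on $\A$.

Let $\A_h$ be the closure of $\{b^h: b \in \E_e'\}$. It is isomorphic to the closure of $\E_e'$, and it is hereditary in $\A$ by the product formula. Since $(b^h)^*b^h \in \A_h$ for all $b \in \E_g'$, an irreducible representation of $\A$ is non-zero on some $\A_h$. Its restriction to $\A_h$ is irreducible on the essential subspace, so its image contains a non-zero compact operator. Thus $\A$ is type I.

Represent $\A \rtimes_r G$ on $\ell^2(G) \otimes \cH$ by
\[
    a(\delta_z \otimes \xi) = \delta_z \otimes a(z)\xi, \quad \lambda_s(\delta_z \otimes \xi) = \delta_{sz} \otimes \xi.
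\]
This is the regular representation induced by evaluation at $e$. It is faithful, because the translates of that evaluation separate the points of $\A$. Define an isometry $V:\cH \to \ell^2(G) \otimes \cH$ by $V\xi = \sum_z \delta_z \otimes P_z\xi$. For $b \in \E_g'$ we have
\[
    VbV^* = \lambda_gb^e \quad\text{and}\quad V^*\lambda_sb^hV = \delta_{h,e}\delta_{s,g}b.
\]
So we may take $\iota(b) = VbV^*$ and $\psi(x) = V^*xV$.
\end{proof}

\subsection{Passing to the Cuntz Algebra}

The next lemma is Kumjian's embedding theorem \cite{Kum} with a group action added, as in \cite{OS}.

\begin{lemma} \label{Kumjian}
Let $\alpha:G \curvearrowright \A$ be an action on a unital separable $C^*$-algebra. Then $\A$ embeds unitally and equivariantly in a unital simple separable $G$-$C^*$-algebra $\T$, with an equivariant conditional expectation $\T \to \A$. If $\A$ is nuclear, then so is $\T$.
\end{lemma}

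\begin{proof}
Choose a covariant representation $(\pi,U)$ on a separable Hilbert space $H$, with $\pi$ unital and faithful and $\pi(\A) \cap K(H) = \{0\}$. Let $\T$ be the Toeplitz--Pimsner algebra of the Hilbert $\A$-module $H \otimes \A$, with left action $\pi \otimes 1$. By \cite{Kum}, $\T$ is simple, and it is nuclear when $\A$ is. The maps $U_g \otimes \alpha_g$ induce an action on $\T$ extending $\alpha$. Compression to the vacuum summand $\A$ of the Fock module is an equivariant conditional expectation.
\end{proof}

\begin{lemma} \label{to O2}
Let $G$ act on a separable nuclear $C^*$-algebra $\A$. Then $\A \rtimes_r G$ embeds in $\Otwo \rtimes_{\beta,r} G$ for some outer action $\beta$. If a non-zero unital $C^*$-algebra $\B$ embeds with expectation in $\A \rtimes_r G$, then it embeds unitally with expectation in $\Otwo \rtimes_{\beta,r} G$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Kumjian} to the unitization $\A^+$, and put
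\[
    \D_0 = \T \otimes \bigotimes_{G \times \bbN} \Otwo, \quad \D = \D_0 \otimes \Otwo.
\]
Let $G$ act on $\T$ as in that lemma, on the infinite tensor product by shifting the first index, and trivially on the last copy of $\Otwo$. Placing a fixed non-scalar element in position $(e,n)$ gives a central sequence, which every $g \neq e$ moves by a fixed positive distance. So the actions on $\D_0$ and $\D$ are outer. By Kirchberg's absorption theorem, $\D \cong \Otwo$ \cite{KP}. An invariant product state gives an equivariant conditional expectation $\D \to \T \to \A^+$. Hence $\A^+ \rtimes_r G$ embeds with expectation in $\C = \D \rtimes_r G$. This proves the first assertion.

Suppose $\B \subseteq \A \rtimes_r G$ has unit $p$ and is the range of a conditional expectation. The map $x \mapsto pxp$ sends $\A^+ \rtimes_r G$ into its ideal $\A \rtimes_r G$. It follows that there is a conditional expectation $\psi:\C \to \B$. Now $\C = (\D_0 \rtimes_r G) \otimes \Otwo$, and the first factor is simple by \cite{Kis}. Thus $\C$ is simple and purely infinite, with $K_0(\C) = 0$, and all its non-zero projections are equivalent (see \cite[Section 4.1]{Ror02}). Choose an isometry $v \in \C$ with $vv^* = p$. Then $b \mapsto v^*bv$ is a unital embedding, with left inverse $x \mapsto \psi(vxv^*)$.
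\end{proof}

\subsection{A Tower of Expanders} \label{tower}

We begin by constructing a connected graph whose levels are expanders, and whose short cycles disappear as one goes up. The matrices
\[
    a = \begin{bmatrix} 1 & 3\\ 0 & 1 \end{bmatrix}, \quad b = \begin{bmatrix} 1 & 0\\ 3 & 1 \end{bmatrix}
\]
freely generate a subgroup of $SL_2(\bbZ)$. Hence the twelve matrices $b^{11}$ and $b^jab^{-j}$, $0 \leq j \leq 10$, freely generate a subgroup $\bbF$. Put $s_1 = a$ and $s_2 = b^{11}$, and name the other ten generators $r_1,r_2,t_1,\dots,t_8$.

Let $X_n = SL_2(\bbZ/2^n\bbZ)$, $n \geq 1$. Since $3$ and $33$ are odd, $s_1$ and $s_2$ generate $X_n$. They also generate a Zariski dense subgroup of $SL_2$. By the theorem of Bourgain and Varj\'{u} \cite{BV}, the Cayley graphs of the $X_n$ with respect to $s_1,s_2$ form a family of expanders.

The reduction map $X_{n+1} \to X_n$ is eight-to-one. Choose, in a computable way, sections $\sigma_1,\dots,\sigma_8:X_n \to X_{n+1}$ whose images partition $X_{n+1}$. Form a graph on $\bigsqcup_n X_n$, calling $X_n$ the $n$th \emph{level}, by giving each $x \in X_n$ the following outgoing edges:
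\begin{itemize}
\item an edge of \emph{type} $w$ from $x$ to $wx \in X_n$, for each $w \in \{s_1,s_2,r_1,r_2\}$;
\item an edge of \emph{type} $t_j$ from $x$ to $\sigma_j(t_jx) \in X_{n+1}$, for $1 \leq j \leq 8$.
\end{itemize}
A path may traverse edges in either direction. Its type is the product in $\bbF$, taken from right to left, of the types of its edges, with exponent $-1$ for an edge traversed backwards. By construction,
\begin{equation} \label{congruence}
    \text{a closed path of type $w$ within levels $\geq m$ satisfies } w \equiv 1 \pmod{2^m}.
\end{equation}
Each vertex has at most one incoming and one outgoing edge of each type. So a non-backtracking path of positive length has type $w \neq 1$. The entries of $w$ grow at most exponentially with the length of the path, and expanders have logarithmic diameter. Therefore there are constants $0 < c < 1 < C$, which we take to be rational, such that:
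\begin{enumerate}
\item[(T1)] every cycle within levels $\geq m$ has length at least $cm$;
\item[(T2)] the $m$th level has diameter at most $Cm$, and contains a cycle of length at most $Cm$.
\end{enumerate}
Fix $\lambda = c/(24C)$, an integer $q \geq \max\{3,2C/c\}$, and an integer $L_0 \geq 2/(\lambda c)$. Let $Y$ be the subgraph spanned by the levels $\geq L_0$. It is connected, has bounded degree, and has no loops or multiple edges.

Our goal is to put $Y$ inside a group. We recall what is needed from graphical small cancellation theory. A \emph{labelling} of a graph $\Gamma$ assigns to each edge an orientation and a letter from a finite alphabet. It is \emph{reduced} if non-backtracking paths are labelled by reduced words. The group $G(\Gamma)$ is generated by the alphabet, with the labels of the cycles as relators. Say that a reduced labelling has \emph{small cancellation} if every subpath $p$ of a cycle $\gamma$ with $|p| \geq |\gamma|/6$ is the only path in $\Gamma$ with its label. This implies the condition $Gr'(1/6)$, which has the following standard consequences \cite{Oll,Gru,GS}.
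\begin{enumerate}
\item[(S1)] Each component of $\Gamma$, finite or not, embeds isometrically in the Cayley graph of $G(\Gamma)$ by a label-preserving map \cite[Lemma 2.15]{GS}.
\item[(S2)] A non-empty cyclically reduced word that is trivial in $G(\Gamma)$ has a cyclic conjugate containing more than half of the label of some cycle.
\item[(S3)] If $\Gamma$ is finite, then $G(\Gamma)$ is hyperbolic.
\end{enumerate}
Such labellings are supplied by a theorem of Osajda.

\begin{theorem}[{\cite[Theorem 2.7 and Remark 2.8]{Osa}}] \label{Osajda}
Let $0 < \lambda \leq 1/6$, and let $(\Theta_k)$ be a sequence of finite connected graphs of uniformly bounded degree. Suppose that $\diam\Theta_k/\girth\Theta_k$ is bounded and that
\[
    1 < \lfloor\lambda\girth\Theta_k\rfloor < \lfloor\lambda\girth\Theta_{k+1}\rfloor
\]
for all $k$. Then $\bigsqcup_k \Theta_k$ has a reduced labelling such that each non-backtracking path in $\Theta_k$ of length at least $\lambda\girth\Theta_k$ is the only path in the disjoint union with its label. If the sequence is computable, the labelling can be taken to be computable.
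\end{theorem}

This theorem concerns disjoint finite graphs. To label the connected graph $Y$, we apply it to overlapping slabs.

\begin{proposition} \label{group}
There are a finitely presented group $G_0$ and an injective map $\phi:Y \to G_0$ such that $\phi(y)\phi(x)^{-1}$ takes only finitely many values as $(x,y)$ ranges over the edges of $Y$.
\end{proposition}

\begin{proof}
Let $L_k = q^kL_0$, and let $\Theta_k$ be the subgraph of $Y$ spanned by levels $L_k,\dots,L_{k+2}$, for $k \geq 0$. By (T1) and (T2),
\[
    cL_k \leq \girth\Theta_k \leq CL_k \quad\text{and}\quad \diam\Theta_k \leq (2q^2+C)L_k.
\]
In particular, $\lambda\girth\Theta_k \geq 2$ and $\girth\Theta_{k+1} \geq 2\girth\Theta_k$. So Theorem \ref{Osajda} gives a computable labelling of the abstract disjoint union of the $\Theta_k$.

For each residue $i$ modulo $3$, the slabs $\Theta_k$ with $k \equiv i$ are vertex-disjoint in $Y$. Label each oriented edge of $Y$ by its type together with three entries. The $i$th entry is the label (a letter or an inverse letter) read along the edge in the slab $\Theta_k$ with $k \equiv i$ that contains it, and is blank if there is no such slab. This labelling uses a finite alphabet. It is reduced because it records the types.

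We claim that it has small cancellation. Let $p$ be a subpath of a cycle $\gamma$ with $|p| \geq |\gamma|/6$, and suppose that $p$ starts at level $n$. If $\gamma$ stays within levels $\geq n/2$, then $|\gamma| \geq cn/2$ by (T1). Otherwise $|\gamma| > n$. In either case, $|p| \geq cn/12$.

Let $k = 0$ if $n < 2L_1$, and otherwise define $k$ by $2L_k \leq n < 2L_{k+1}$. Then
\[
    \ell := \lceil\lambda\girth\Theta_k\rceil \leq 2\lambda CL_k = cL_k/12 \leq |p|.
\]
Since $\ell \leq L_k$, the first $\ell$ edges of $p$ lie between levels $L_k$ and $3L_{k+1} \leq L_{k+2}$. That is, they lie in $\Theta_k$.

Suppose $p'$ has the same label as $p$, and let $i \equiv k$. The $i$th entries on the first $\ell$ edges of $p'$ are not blank, so those edges lie in a single slab $\Theta_{k'}$ with $k' \equiv i$. By Theorem \ref{Osajda}, they coincide with the first $\ell$ edges of $p$. As the labelling is reduced, $p' = p$. This proves the claim.

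By (S1), $Y$ embeds in the Cayley graph of $G(Y)$. Composing with inversion if necessary, we obtain an injective map $\phi:Y \to G(Y)$ such that $\phi(y)\phi(x)^{-1}$ is a generator or its inverse for each edge $(x,y)$. Finally, $G(Y)$ is finitely generated and recursively presented. By Higman's theorem \cite{Hig}, it is a subgroup of a finitely presented group $G_0$.
\end{proof}

\subsection{A Universal Group}

We can now prove the main positive result. It applies to $G_0$ itself and, in particular, to any group that contains all finitely presented groups.

\begin{theorem} \label{universal}
Let $G$ be a countable group containing $G_0$, and let $\B$ be a non-zero unital separable $C^*$-algebra.
\begin{enumerate}
\item[i.] $\B$ embeds with expectation in $\A \rtimes_r G$, for some action of $G$ on a separable type I $C^*$-algebra $\A$.
\item[ii.] $\B$ embeds unitally with expectation in $\Otwo \rtimes_{\alpha,r} G$, for some outer action $\alpha$.
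\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{to O2}, it suffices to prove (i).

\medskip
\emph{Step 1: Reductions.} By Lemma \ref{Kumjian} for the trivial group, $\B$ embeds with expectation in a unital simple separable algebra. Tensoring that algebra with a UHF algebra makes it singly generated \cite{OZ}. So we may assume that $\B$ is simple, infinite-dimensional, and generated by two unitaries $u_1,u_2$. Define a homomorphism $\pi$ from $\bbF$ to the unitary group of $\B$ by
\[
    \pi(r_i) = u_i, \quad \pi(s_i) = \pi(t_j) = 1.
\]

Represent $\B$ unitally on a separable Hilbert space $H$, and fix an orthonormal basis. The convex hull of the finite-rank coordinate projections contains a quasi-central approximate unit $(h_n)_{n \geq L_0}$ for $K(H)$ with $h_{n+1}h_n = h_n$, whose commutators with $u_1,u_2$ tend to zero as quickly as we like \cite{Arv}. Put $h_n = 0$ for $n < L_0$, and $f_n = (h_n-h_{n-1})^{1/2}$. The $f_n$ are diagonal, finite-rank, positive contractions, and we may arrange that
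\begin{equation} \label{partition}
    \sum_n f_n^2 = 1, \quad f_nf_m = 0 \text{ if } |n-m| > 1, \quad \sum_n \|[f_n,\pi(w)]\| < \infty \text{ for } w \in \bbF.
\end{equation}
The first sum converges strongly. It is enough to check the last condition for $w = r_1,r_2$.

\medskip
\emph{Step 2: An admissible family.} Let $\cH = \ell^2(Y) \otimes H$. With $\phi$ as in Proposition \ref{group}, put $\cH_{\phi(y)} = \delta_y \otimes H$, and $\cH_z = 0$ for $z \notin \phi(Y)$.

For a generator $w$ of $\bbF$, let $v_w$ be the partial isometry on $\ell^2(Y)$ that sends $\delta_x$ to $\delta_y$ when there is an edge of type $w$ from $x$ to $y$. It is a finite sum $v_w = \sum_g v_{w,g}$, where $v_{w,g}$ uses only those edges with $\phi(y) = g\phi(x)$.

By a \emph{monomial} we mean a finite product $v$ of operators $v_{w,g}$, their adjoints, and elements of $\ell^\infty(Y)$. To each such product we assign a type in $\bbF$ and a degree in $G$ multiplicatively: $v_{w,g}$ has type $w$ and degree $g$, its adjoint has type $w^{-1}$ and degree $g^{-1}$, and elements of $\ell^\infty(Y)$ have trivial type and degree. A monomial of type $w$ raises levels by $\kappa(w)$, the total exponent of $t_1,\dots,t_8$ in $w$.

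For $k \in \bbZ$, define an operator of degree $e$ by
\[
    F_k = \sum_{n \geq L_0} 1_{X_n} \otimes f_{n+k}.
\]
Let $\E_g$ be spanned by the compact operators of degree $g$ and the operators
\begin{equation} \label{generator}
    F_{k_1} \cdots F_{k_j}(v \otimes \pi(w)),
\end{equation}
where $j \geq 1$ and $v$ is a monomial of type $w$ and degree $g$. For such a monomial,
\begin{equation} \label{commute}
    (v \otimes \pi(w))F_k - F_{k-\kappa(w)}(v \otimes \pi(w)) = \sum_n v1_{X_n} \otimes [\pi(w),f_{n+k}].
\end{equation}
By (\ref{partition}), this is a norm-convergent sum of finite-rank operators of degree $g$. It follows that $\E_g\E_h \subseteq \E_{gh}$ and $\E_g^* = \E_{g^{-1}}$.

Now consider an operator (\ref{generator}) of degree $e$. Since $\phi$ is injective, $v \in \ell^\infty(Y)$. If $w = 1$, the operator is diagonal in the product basis of $\cH$. Suppose $w \neq 1$. If $x \in X_n$ and $v\delta_x \neq 0$, then there is a closed path at $x$ of type $w$ and length at most $\ell$, where $\ell$ is the number of factors in $v$. By (\ref{congruence}), this can happen for only finitely many $n$. Since $j \geq 1$ and the $f_n$ have finite rank, the operator (\ref{generator}) then has finite rank. So $\E_e$ is abelian modulo the compact operators, and the family $(\E_g)$ is admissible.

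\medskip
\emph{Step 3: The embedding.} Let $\M$ be the $C^*$-algebra of operators $x \in B(\cH)$ such that $x\E \cup \E x \subseteq \E$. By (\ref{commute}), it contains $v \otimes \pi(w)$ for every monomial $v$ of type $w$. Hence it contains $v_w \otimes \pi(w)$ for every generator $w$.

Let $\chi_n \in \ell^2(Y)$ be the normalized indicator function of $X_n$, and let $P$ be the projection onto the closed span of the $\chi_n$. The operator
\[
    \Delta = \sum_{i=1}^2 (1-v_{s_i})^*(1-v_{s_i})
\]
is the direct sum of the Laplacians of our expanders. So $0$ is isolated in its spectrum, and $P$ is the corresponding spectral projection. Thus $P \otimes 1 \in \M$. Next, the operator $U = 8^{-1/2}\sum_j v_{t_j}P$ sends $\chi_n$ to $\chi_{n+1}$, and $U \otimes 1 \in \M$. Finally, $v_{r_i}$ fixes each $\chi_n$, so
\[
    P \otimes u_i = (v_{r_i} \otimes u_i)(P \otimes 1) \in \M.
\]

Define an isometry $W:H \to \cH$ by $W\xi = \sum_n \chi_n \otimes f_n\xi$. By (\ref{partition}),
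\[
    WW^* = F_0\big((P+U+U^*) \otimes 1\big)F_0 \in \E,
\]
and the operator
\[
    (P \otimes u_i)W - Wu_i:\ \xi \mapsto \sum_n \chi_n \otimes [u_i,f_n]\xi
\]
is compact. Consequently
\[
    Wu_iW^* \in (P \otimes u_i)WW^* + K(\cH) \subseteq \E.
\]
Thus $b \mapsto WbW^*$ embeds $\B$ in $\E$.

\medskip
\emph{Step 4: The expectation.} Let $\Z$ be the abelian $C^*$-algebra of diagonal operators on $H$ that commute with $\B$ modulo $K(H)$, and let $\D = C^*(\B,\Z,K(H))$. If $x$ is the operator (\ref{generator}), then
\[
    W^*xW = \sum_n \gamma_n f_nf_{n+k_1} \cdots f_{n+k_j}\pi(w)f_{n-\kappa(w)},
\]
where $\gamma_n = \langle v\chi_{n-\kappa(w)},\chi_n \rangle$ is a bounded sequence of scalars (we set $\chi_n = 0$ for $n < L_0$). By (\ref{partition}), $W^*xW$ differs by a compact operator from $z\pi(w)$, where
\[
    z = \sum_n \gamma_n f_nf_{n+k_1} \cdots f_{n+k_j}f_{n-\kappa(w)} \in \Z.
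\]
Hence $W^*\E W \subseteq \D$.

The unital algebra $\D/K(H)$ has a simple quotient. The image of $\Z$ in that quotient is central, hence scalar. So the quotient is the image of $\B$, and it is isomorphic to $\B$ because $\B$ is simple. We obtain a $*$-homomorphism $\rho:\D \to \B$ with $\rho|_\B = \id$. The c.c.p. map $x \mapsto \rho(W^*xW)$ from $\E$ to $\B$ is a left inverse of the embedding in Step 3. Applying Lemma \ref{graded} to $W\B W^* \subseteq \E$ proves (i).
\end{proof}

By unitizing, we see that every separable $C^*$-algebra embeds in some $\Otwo \rtimes_{\alpha,r} G_0$. We also obtain a transfer principle.

\begin{corollary} \label{transfer}
Suppose that a property of $C^*$-algebras passes to ranges of conditional expectations, and holds for $\Otwo \rtimes_{\alpha,r} G_0$ whenever $\alpha$ is outer. Then it holds for every unital separable $C^*$-algebra.
\end{corollary}

For example, some $\Otwo \rtimes_{\alpha,r} G_0$ is not QWEP, by \cite{MIP}, and some $\Otwo \rtimes_{\alpha,r} G_0$ does not embed in $\Otwo^\omega$, by \cite{OAI}.

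\subsection{Arbitrary Non-Exact Groups}

A non-exact group can have the Haagerup property \cite{Osa}, so we cannot rely on expanders. We replace the projection $P$ by a positive operator with many approximations whose supports jointly have large girth. Finding graphs of large girth by sampling a random walk is an idea of Kun \cite{Kun}. The use of Grothendieck's factorization theorem to remove a few bad vertices follows Le, Levina, and Vershynin \cite{LLV}.

In the next lemma, loops and pairs of parallel edges count as cycles.

\begin{lemma} \label{sampling}
Let $G$ be non-exact. There are a finite set $S \subseteq G$ and numbers $\varepsilon_N \to 0$ with the following property. For every $m \geq 10$, there are a finite set $Y_m \subseteq G$, a positive contraction $T_m \in B(\ell^2(Y_m))$ with $\|T_m\| \geq 1/2$, and matrices $R_{N,m} \in B(\ell^2(Y_m))$, $10 \leq N \leq m$, such that:
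\begin{enumerate}
\item[i.] $|R_{N,m}(x,y)| \leq 1$, and $R_{N,m}(x,y) = 0$ unless $xy^{-1} \in S^N$;
\item[ii.] $\|R_{N,m}-T_m\| \leq \varepsilon_N$;
\item[iii.] the multigraph on $Y_m$ which has one edge joining $x$ and $y$ for each triple $(N,x,y)$ with $R_{N,m}(x,y) \neq 0$ has no cycle of length at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: A random walk that rarely returns.} Exactness passes to increasing unions, so $G$ has a finitely generated non-exact subgroup. Its Cayley graph, with edges $(x,sx)$ and degree $D$, does not have property A \cite{Oza00}. By Elek's theorem \cite{Ele}, it is not uniformly locally amenable. This gives $0 < h \leq 1$ such that, for every $n$, there is a non-empty finite subgraph $X$ in which each set $E$ of at most $n$ vertices has at least $h|E|$ edges leaving it.

Let $\Delta$ be the Laplacian of $X$, and put $M_0 = 1-\Delta/(2D)$. This is a symmetric stochastic matrix with $0 \leq M_0 \leq 1$. By Cheeger's inequality for Dirichlet eigenvalues, its compression to any set of at most $n$ vertices has norm at most $\rho = 1-h^2/(4D^2)$. A walk of length $l$ stays in a ball with at most $(D+1)^l$ vertices. So $M_0^l(x,x) \leq \rho^l$ whenever $(D+1)^l \leq n$.

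Fix $k$ with $\rho^k \leq 10^{-6}$, and let $S$ be the ball of radius $k$ about $e$. Given $m$, choose $X$ with $n \geq (D+1)^{km^2}$, and put $M = M_0^k$. Since $M^l$ is positive semidefinite, its largest entry lies on the diagonal. Therefore
\begin{equation} \label{return}
    0 \leq M^l(x,y) \leq 10^{-6l}, \quad x,y \in X, ~ l \leq m^2.
\end{equation}

\medskip
\emph{Step 2: Sampling.} Let $\theta(t) = \max\{2t-1,0\}$ on $[0,1]$. Its Bernstein polynomials
\[
    \beta_N(t) = \sum_{j=0}^N \theta(j/N)\binom{N}{j}t^j(1-t)^{N-j} = \sum_{N/2 < l \leq N} c_{N,l}t^l
\]
converge uniformly to $\theta$, and $\sum_l |c_{N,l}| \leq 3^N$. Put $\varepsilon_N = 2^{1-N}+\|\beta_N-\theta\|_\infty$. For $10 \leq N \leq m$, define a symmetric matrix
\[
    p_N = 100^N\sum_l |c_{N,l}|M^l.
\]
Its row sums are at most $300^N$. By (\ref{return}), its entries lie in $[0,0.3^N]$.

Select each triple $(N,x,y)$ independently with probability $p_N(x,y)$. Put
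\[
    R_N(x,y) = \frac{\beta_N(M)(x,y)}{p_N(x,y)}
\]
if the triple is selected, and $R_N(x,y) = 0$ otherwise. Then $|R_N(x,y)| \leq 100^{-N}$, and $R_N$ is supported where $xy^{-1} \in S^N$. The real matrix $E_N = R_N-\beta_N(M)$ has independent entries of mean zero and modulus at most $100^{-N}$. The sum of their variances is at most $0.03^N|X|$.

For fixed sign vectors $\sigma,\sigma' \in \{\pm 1\}^X$, Bernstein's inequality gives
\[
    \operatorname{Prob}\big(\langle E_N\sigma,\sigma' \rangle > 4^{-N}|X|\big)
    \leq \exp\left(-\frac{16^{-N}|X|}{4 \cdot 0.03^N}\right) \leq \exp(-2^{N-2}|X|).
\]
Summing over the $4^{|X|}$ pairs of sign vectors and over $N \geq 10$, we find that with probability greater than $1/2$,
\begin{equation} \label{cut}
    \max_{\sigma,\sigma'} \langle E_N\sigma,\sigma' \rangle \leq 4^{-N}|X|, \quad 10 \leq N \leq m.
\end{equation}

Regard the selected triples as the edges of a multigraph on $X$, and put $J = 2\sum_N p_N$. The edges of a cycle are distinct, and hence are selected independently. So for $j \leq m$, the expected number of cycles of length $j$ through a vertex $x$ is at most $J^j(x,x)$. Expanding $J^j$ in powers of $M$ and using (\ref{return}), we get
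\[
    J^j(x,x) \leq \Big(2\sum_{N \geq 10} 0.3^N\Big)^j \leq 10^{-4j}.
\]
By Markov's inequality, with probability greater than $1/2$, at most $|X|/10$ vertices lie on cycles of length at most $m$. Fix an outcome for which both this statement and (\ref{cut}) hold.

\medskip
\emph{Step 3: Removing bad vertices.} By (\ref{cut}) and Grothendieck's factorization theorem (see \cite[Section 2]{Pis}; the real Grothendieck constant is less than $2$), there are probability measures $\mu_N,\nu_N$ on $X$ such that
\[
    |\langle E_N\xi,\eta \rangle| \leq 2 \cdot 4^{-N}|X|\,\|\xi\|_{L^2(\mu_N)}\|\eta\|_{L^2(\nu_N)}
\]
for all real vectors $\xi,\eta$. For each $N$, delete the vertices at which $\mu_N$ or $\nu_N$ exceeds $2^N/|X|$. There are at most $2^{1-N}|X|$ of them. Delete also the vertices on cycles of length at most $m$.

Let $Y_m$ be the remaining set and $Q$ be the projection onto $\ell^2(Y_m)$. Then $|Y_m| \geq |X|/2$ and $\|QE_NQ\| \leq 2^{1-N}$. Put
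\[
    R_{N,m} = QR_NQ, \quad T_m = Q\theta(M)Q.
\]
Properties (i)--(iii) follow. Since $M$ fixes the constant functions and $\theta(1) = 1$, the positive contraction $\theta(M)$ dominates the projection onto the constants. Hence $\|T_m\| \geq |Y_m|/|X| \geq 1/2$.
\end{proof}

Call an action $\gamma$ of $G$ on a unital separable $C^*$-algebra \emph{universal} if every action of $G$ on $\Otwo$ embeds unitally and equivariantly in some cocycle perturbation of $\gamma$. Here is the main result of this section.

\begin{theorem} \label{dichotomy}
For a countable group $G$, the following are equivalent:
\begin{enumerate}
\item[i.] $G$ is not exact.
\item[ii.] For every separable $C^*$-algebra $\B$, there is an action of $G$ on a separable type I $C^*$-algebra $\A$ such that $\Cone(\B)$ embeds in $\A \rtimes_r G$.
\item[iii.] For every separable $C^*$-algebra $\B$, there is an outer action $\alpha:G \curvearrowright \Otwo$ such that $\Cone(\B)$ embeds in $\Otwo \rtimes_{\alpha,r} G$.
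\item[iv.] $G$ has no universal action on $\Otwo$, or on any other unital separable $C^*$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(i $\Rightarrow$ ii) Let $\D = \Cone(\B)^+$. Sending $f$ to the function $(s,t) \mapsto f(st)$ embeds $\Cone(\B)$ in $\Cone(\D)$. So it suffices to embed $\Cone(\D)$, which we identify with $C_0((0,1/2],\D)$.

By Voiculescu's theorem \cite{Voi}, $\D$ is quasidiagonal. Thus there are finite-dimensional Hilbert spaces $H_m$ and unital c.c.p. maps $\varphi_m:\D \to B(H_m)$ such that
\[
    \|\varphi_m(dd')-\varphi_m(d)\varphi_m(d')\| \to 0 \quad\text{and}\quad \|\varphi_m(d)\| \to \|d\|, \quad d,d' \in \D.
\]
Choose a sequence $(u_N)_{N \geq 10}$ of unitaries that generates $\D$, in which every term is repeated infinitely often. Choose unitaries $u_{N,m} \in B(H_m)$ with $\lim_m \|u_{N,m}-\varphi_m(u_N)\| = 0$ for each $N$.

Apply Lemma \ref{sampling}, and put $R_{N,m} = 0$ for $N > m$. Multiplying $T_m$ and the $R_{N,m}$ by a scalar in $(0,1]$ preserves properties (i)--(iii) of that lemma. So we may assume that $\|T_m\| = \tau_m$, where $(\tau_m)$ is a dense sequence in $(0,1/2]$. Let
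\[
    \cH = \bigoplus_m \ell^2(Y_m) \otimes H_m,
\]
and let $\cH_z$ be the sum of the spaces $\delta_z \otimes H_m$ over those $m$ with $z \in Y_m$.

For $g \in S^N$, define a partial isometry $v_{N,g}$ of degree $g$ as follows. On the $m$th summand,
\[
    v_{N,g}(\delta_y \otimes \xi) = \delta_{gy} \otimes u_{N,m}\xi
\]
if $gy \in Y_m$ and $R_{N,m}(gy,y) \neq 0$, and $v_{N,g}(\delta_y \otimes \xi) = 0$ otherwise. Let $\ell^\infty(\bigsqcup_m Y_m)$ act on $\cH$ by multiplication. Let $\E_g$ be spanned by the compact operators of degree $g$, together with those finite products of operators $v_{N,h}$, their adjoints, and multiplication operators whose total degree is $g$.

Consider such a product with $\ell$ factors and total degree $e$. On the $m$th summand, it either annihilates $\delta_y \otimes H_m$ or follows a closed path of length at most $\ell$ in the multigraph of Lemma \ref{sampling}(iii). If $m \geq \ell$, that path reduces to a point by cancelling backtracks. Each cancellation removes a unitary $u_{N,m}$ together with its adjoint. So the product is a multiplication operator plus a finite-rank operator. Hence $(\E_g)$ is admissible.

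By Lemma \ref{sampling}(i), the operator $\bigoplus_m R_{N,m} \otimes u_{N,m}$ is a finite sum of operators $v_{N,g}$ times multiplication operators, so it lies in $\E$. By Lemma \ref{sampling}(ii), the distance from $\bigoplus_m T_m \otimes \varphi_m(u_N)$ to $\E$ is at most $\varepsilon_N$. Every unitary in our sequence recurs for arbitrarily large $N$, so
\begin{equation} \label{in E}
    \bigoplus_m T_m \otimes \varphi_m(u_N) \in \E, \quad N \geq 10.
\end{equation}

Define a c.c.p. map $\Phi:\Cone(\D) \to B(\cH)$ by
\[
    \Phi(f \otimes d) = \bigoplus_m f(T_m) \otimes \varphi_m(d).
\]
It induces a $*$-homomorphism $\dot\Phi$ into the Calkin algebra. Since $\tau_m$ is an eigenvalue of $T_m$, every $x \in C_0((0,1/2],\D)$ satisfies
\[
    \|\dot\Phi(x)\| \geq \limsup_m \|\varphi_m(x(\tau_m))\| = \|x\|.
\]
So $\dot\Phi$ is injective. The functions $t \mapsto tu_N$ generate $\Cone(\D)$, and therefore (\ref{in E}) shows that $\dot\Phi$ takes values in $\E/K(\cH)$.

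Thus $\dot\Phi$ is a semisplit essential extension of the contractible algebra $\Cone(\D)$. Its class lies in $\operatorname{Ext}(\Cone(\D))^{-1} \cong KK^1(\Cone(\D),\bbC) = 0$. By Voiculescu's absorption theorem, an essential extension of a non-unital separable algebra by the compact operators absorbs all split extensions. So $\dot\Phi$ itself splits (see \cite[Sections 15, 17, and 18]{Bla}). That is, it lifts to a $*$-homomorphism into $B(\cH)$. The lift is injective, and its range lies in $\E$ because $K(\cH) \subseteq \E$. Now apply Lemma \ref{graded}.

\medskip
(ii $\Rightarrow$ iii) This is Lemma \ref{to O2}.

\medskip
(iii $\Rightarrow$ iv) Suppose $\gamma:G \curvearrowright \C$ is universal. Cocycle perturbation does not change the reduced crossed product, so every $\Otwo \rtimes_{\alpha,r} G$ embeds in the separable algebra $\C \rtimes_{\gamma,r} G$. The map $b \mapsto (t \mapsto tb)$ is a complete isometry from $\B$ into $\Cone(\B)$. By (iii), $\C \rtimes_{\gamma,r} G$ then contains every three-dimensional operator space completely isometrically. This contradicts the theorem of Junge and Pisier that these spaces form a non-separable set for the completely bounded Banach--Mazur distance \cite{JP}.

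\medskip
(iv $\Rightarrow$ i) Suppose $G$ is exact. By \cite[Main Theorem]{Suz}, there is an action $\delta:G \curvearrowright \Otwo$ such that $\alpha \otimes \delta$ is cocycle conjugate to $\delta$ for every action $\alpha:G \curvearrowright \Otwo$. Then $\delta$ is universal.
\end{proof}

\section{Negative Results}

\subsection{A Counterexample}

The graph $Y$ has cycles at every scale. We now show that if the relators of a group occur only at widely separated scales, then its crossed products are well approximated by exact ones.

For $x = \sum_g a_g\lambda_g$ in the algebraic crossed product of $\A$ by $G$, and a finite set $E \subseteq G$, put
\[
    x_E = \begin{bmatrix} \alpha_{s^{-1}}(a_{st^{-1}}) \end{bmatrix}_{s,t \in E} \in M_E(\A).
\]
This is the compression of $x$ to $E$ in the regular representation, so the reduced norm of $x$ is $\sup_E \|x_E\|$. The following lemma is a version of operator norm localization \cite{CTWY}.

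\begin{lemma} \label{localization}
Let $G$ be exact, $F \subseteq G$ be finite, and $\varepsilon > 0$. There is a finite set $E \subseteq G$ such that, for every action $G \curvearrowright \A$ and every $x = \sum_{g \in F} a_g\lambda_g$, we have
\[
    \|x\| \leq \|x_E\| + \varepsilon\sum_g \|a_g\|.
\]
\end{lemma}

\begin{proof}
By property A \cite{Oza00}, there are a finite set $E$ and non-negative unit vectors $\eta_s \in \ell^2(G)$, supported in $E^{-1}s$, such that $1-\langle \eta_s,\eta_t \rangle \leq \varepsilon$ whenever $st^{-1} \in F$. Let $D_z$ be the diagonal operator with entries $\eta_s(z)$, $s \in G$. Then $D_z$ is supported on $Ez$, and $\sum_z D_z^2 = 1$.

The operator $x' = \sum_z D_zxD_z$ is the Schur product of $x$ with the matrix $[\langle \eta_s,\eta_t \rangle]$. So $\|x-x'\| \leq \varepsilon\sum_g \|a_g\|$. Also $\|x'\| \leq \sup_z \|x_{Ez}\|$. Finally, $x_{Ez}$ is obtained by applying $\alpha_{z^{-1}}$ to the entries of $x_E$, so it has the same norm.
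\end{proof}

\begin{theorem} \label{counterexample}
There is a finitely generated non-exact group $G$ such that $\A \rtimes_r G$ embeds in $\Otwo^\omega$, for every action of $G$ on a separable exact $C^*$-algebra $\A$.
\end{theorem}

\begin{proof}
Let $\Theta_k$ be the slabs from the proof of Proposition \ref{group}, now regarded as disjoint graphs with the labelling of Theorem \ref{Osajda}. Every union of them has small cancellation. We choose indices $k_1 < k_2 < \cdots$ inductively, starting with $k_1 = 0$.

Given $k_1,\dots,k_n$, let $G_n = G(\Theta_{k_1} \sqcup \dots \sqcup \Theta_{k_n})$. By (S3), $G_n$ is hyperbolic, hence exact \cite[Section 5.3]{BO}. Apply Lemma \ref{localization} to the ball of radius $n$ in $G_n$, with $\varepsilon = 1/n$. This gives a finite set $E_n$, contained in a ball of some radius $R_n \geq n$. Choose $k_{n+1} > k_n$ with $\girth\Theta_{k_{n+1}} > 12R_n$.

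Let $G = G(\bigsqcup_n \Theta_{k_n})$. By (S1), its Cayley graph contains isometric copies of finite graphs whose girths tend to infinity and whose degrees are bounded and at least three. By \cite{Wil}, it does not have property A. So $G$ is not exact.

By (S2) and induction on length, a word of length at most $6R_n$ that is trivial in $G$ is already trivial in $G_n$. Indeed, every cycle used to shorten such a word has length less than $12R_n$, and so lies in one of $\Theta_{k_1},\dots,\Theta_{k_n}$. Thus the quotient map $G_n \to G$ is injective on the ball of radius $3R_n$.

Now let $G$ act on a separable exact algebra $\A$. The groups $G_n$, and the free group on the alphabet, act on $\A$ through $G$. Let $x = \sum_w a_w\lambda_w$ belong to the algebraic crossed product by that free group. Denote its images by $x_n \in \A \rtimes_r G_n$ and $x_\infty \in \A \rtimes_r G$.

Suppose all the words $w$ occurring in $x$ have length at most $n$. If $E$ is a subset of the ball of radius $R_n$ in $G_n$, with image $\bar{E} \subseteq G$, then the injectivity just proved gives $(x_n)_E = (x_\infty)_{\bar{E}}$. Taking $E = E_n$, we get
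\[
    \|x_n\| \leq \|x_\infty\| + \frac{1}{n}\sum_w \|a_w\|.
\]
On the other hand, each finite subset of $G$ is of the form $\bar{E}$ for all large $n$, so $\liminf_n \|x_n\| \geq \|x_\infty\|$. Hence $\|x_n\| \to \|x_\infty\|$.

It follows that $x_\infty \mapsto (x_n)_n$ extends to an embedding of $\A \rtimes_r G$ in the ultraproduct of the algebras $\A \rtimes_r G_n$. Each of these is separable and exact, and so embeds in $\Otwo$.
\end{proof}

By \cite{OAI}, there is a unital separable $C^*$-algebra with no unital embedding in $\Otwo^\omega$. It has no embedding at all, since every non-zero projection of $\Otwo^\omega$ is equivalent to the unit. This algebra embeds in no $\Otwo \rtimes_{\alpha,r} G$ for the group $G$ of Theorem \ref{counterexample}. So the cones in Theorem \ref{dichotomy} cannot be omitted.

\subsection{The Main Question Reformulated}

Two parts of the problem remain open. The first concerns the smallest class of subalgebras that a non-exact group can produce.

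\begin{question}
If $G$ is non-exact, does every separable $C^*$-subalgebra of $\Otwo^\omega$ embed in $\Otwo \rtimes_{\alpha,r} G$ for some action $\alpha$?
\end{question}

By Theorem \ref{counterexample}, no larger class is possible for all non-exact groups. The second part concerns the coefficient algebra.

\begin{question}
Does every separable $C^*$-algebra embed in a reduced crossed product $C_0(X) \rtimes_r G$, or at least in the reduced $C^*$-algebra of an \'{e}tale groupoid?
\end{question}

The groupoid version is the question raised in \cite{Nis}, and we do not answer it. Theorem \ref{universal} reduces it to the case of reduced crossed products of separable type I algebras by the single group $G_0$. In our construction, the non-commutativity of the coefficient algebra comes from the compact operators in $\E_e$, which record the products of the unitaries $u_i$ around cycles. We do not know how to remove them.

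\end{document}
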